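\documentclass[a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\one}{\mathbf{1}}
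\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Some symplectic quotients with Gorenstein tangent cones:\\
  symmetric powers of Kleinian singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  For a finite subgroup $\Gamma$ of $\SL_2(\CC)$, the $n$th symmetric
  power of $\CC^2/\Gamma$ is the quotient of $\CC^{2n}$ by the
  symplectic reflection group $\Gamma \wr S_n$. We study its
  multiplicity, Hilbert--Samuel function and tangent cone at the
  origin.

  The tangent cone turns out to be Gorenstein for every~$\Gamma$ and
  every~$n$, and it is reduced and irreducible if $\Gamma$ is trivial.
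  For nontrivial~$\Gamma$ the Hilbert--Samuel function is
  $\binom{n+k}{n}^2$, whatever the group, so the multiplicity is
  $\binom{2n}{n}$. This determines the Hilbert--Samuel function at all
  points of all symmetric powers of a surface with rational double
  points.
\end{abstract}

\section*{Introduction}

Two of the first things one asks about a singular point are its
multiplicity and its tangent cone. For quotient singularities of
dimension two the answers are classical. Artin~\cite{Artin} computed
the Hilbert--Samuel function of any rational surface singularity, and
the tangent cone is Cohen--Macaulay (see Sally~\cite{Sally77}). In
particular, the Kleinian singularities $\CC^2/\Gamma$, with
$\{1\} \ne \Gamma \subset \SL_2(\CC)$ finite, are double points. Their
most prominent relatives in higher dimension are the symplectic
quotients
\[
\Sym^n(\CC^2/\Gamma) = \CC^{2n}/(\Gamma \wr S_n).
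\]
These include the quotients $(\mathfrak{h} \oplus \mathfrak{h}^*)/W$
for the reflection groups $W = S_n$, $B_n$ and $G(r,1,n)$. A great deal
is known about their resolutions and deformations (see
Nakajima~\cite{Nak94,Nak99}, Haiman~\cite{Hai01,Hai02}, and Etingof and
Ginzburg~\cite{EG}). Multiplicities and tangent cones, on the other
hand, have been accessible in small cases where equations are
available, such as the Weyl groups of rank two (Alev and
Foissy~\cite{AF}). A related calculation, due to Song~\cite{Song}, gives
the multiplicities on the universal family over the Hilbert scheme of
points of a smooth surface. For $\Sym^n(\CC^2/\Gamma)$ with
arbitrary~$n$ we have found neither an answer nor a conjecture in the
literature.

Here we solve this problem for all~$\Gamma$ and~$n$. Put
\[
A := \CC[x_1,y_1,\dots,x_n,y_n]^{\Gamma \wr S_n},
\]
let $\fm$ be the maximal homogeneous ideal of~$A$, and let
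$T := \bigoplus_{k \ge 0} \fm^k/\fm^{k+1}$ be the coordinate ring of the
tangent cone. Our result is as follows.

{\em
  \begin{enumerate}
  \item If $\Gamma \ne \{1\}$, then $T$ is Gorenstein and
    $\dim_\CC A/\fm^{k+1} = \binom{n+k}{n}^2$ for all $k \ge 0$. The
    multiplicity is $\binom{2n}{n}$.
  \item If $\Gamma = \{1\}$, then $T$ is a Gorenstein integral domain.
  \end{enumerate}
}

\noindent
Theorem~\ref{main} also describes the domain in~(b) as an explicit
subalgebra of a polynomial ring. The argument that computes the
Hilbert--Samuel function in~(a) applies to~(b) as well, and there the
multiplicity is a Catalan number.

The degrees of the generators of~$A$ vary with~$\Gamma$, and for
$\Gamma$ of type $D$ or~$E$ the tangent cone is not reduced even when
$n = 1$. None of this is visible in the formula. Sally's
theorem~\cite{Sally80} on tangent cones of Gorenstein singularities of
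minimal multiplicity does not explain the result either. It applies when
the multiplicity exceeds the embedding codimension by two, whereas
in~(a) these numbers are $\binom{2n}{n}$ and~$n^2$.

The proof builds on an observation of Haiman~\cite{Hai98}: the punctual
Hilbert scheme of the plane is a local complete intersection in the
universal family. For $\Gamma \ne \{1\}$ we obtain such a complete
intersection by working with $\Gamma$-stable subschemes of $\CC^2$ of
length $n|\Gamma| + 1$, one more than usual. The vanishing theorem that
we need is due to Haiman~\cite{Hai02} for trivial~$\Gamma$. We prove it
in general by the weight argument from Teleman's quantization
theorem~\cite{Tel} (see also Halpern-Leistner~\cite{HL}).

Section~\ref{sPrelim} contains two general lemmas. The first computes
$T$ from a suitable birational model and leads to a symmetry between
$n$ and~$k$, and the second is a criterion for $T$ to be Gorenstein. In
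Section~\ref{sMain} we construct the models, verify the hypotheses and
prove Theorem~\ref{main}. Section~\ref{sQuestion} gives an application
to coinvariant algebras and ends with a question.

\section{Preliminaries} \label{sPrelim}

We work over~$\CC$, and varieties are reduced and irreducible. If $B$
is a commutative algebra over a ring~$O$ and $f \in B$, the
\emph{power sum} of~$f$ is the symmetric tensor
\[
p_f := f \otimes 1 \otimes \cdots \otimes 1 + \cdots +
1 \otimes \cdots \otimes 1 \otimes f \in (B^{\otimes k})^{S_k}.
\]
We will use the following form of the classical fact that power sums
generate.

\begin{prop} \label{pPower}
  Let $O$ be a commutative $\CC$-algebra and $B = O \oplus N$ a
  commutative $O$-algebra in which $N$ is an ideal. Then the $O$-linear
  map
  \[
  \bigoplus_{j=0}^k \Sym^j_O N \to (B^{\otimes k})^{S_k}, \qquad
  f_1 \cdots f_j \mapsto p_{f_1} \cdots p_{f_j},
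  \]
  is bijective.
\end{prop}

\begin{proof}
  The target is $V_0 \oplus \cdots \oplus V_k$, where $V_j$ consists of
  the symmetric tensors with $j$ factors in~$N$ and $k-j$ factors
  in~$O$. Expand $p_{f_1} \cdots p_{f_j}$. The sum of the terms in which
  the $f_i$ occupy distinct positions defines an isomorphism
  $\Sym^j N \to V_j$. The sum of the other terms lies in
  $V_0 \oplus \cdots \oplus V_{j-1}$. So the map is triangular with
  bijective diagonal.
\end{proof}

Let $R = \CC \oplus R_+$ be a finitely generated, positively graded
normal domain of dimension two. Set $A_n := (R^{\otimes n})^{S_n}$, a
normal domain of dimension~$2n$. By Proposition~\ref{pPower}, the $p_f$
with $f \in R_+$ generate $A_n$ as an algebra, and hence they generate
its maximal homogeneous ideal~$\fm_n$. We write $0 \in \Spec A_n$ for
the corresponding point and
\[
T_n := \bigoplus_{k \ge 0} \fm_n^k/\fm_n^{k+1}.
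\]
In $A_n \otimes A_k$ we denote the power sums of the two factors by
$p_f$ and~$p'_f$, and we define
\[
D_{n,k} := (A_n \otimes A_k)/J, \qquad
J := \left(p_f + p'_f \mid f \in R_+\right).
\]
Clearly $D_{n,k} \cong D_{k,n}$.

\begin{lemma} \label{lModel}
  Let $n \ge 1$. Let $M$ be a Cohen--Macaulay variety with an action
  of~$\CC^\times$, and let $\pi\colon M \to \Spec A_n$ be an equivariant,
  projective, birational morphism. Let $\cB$ be an equivariant quotient
  algebra of $R \otimes \OO_M$ which is locally free of rank $n+1$.
  Assume that
  \begin{enumerate}
  \item \label{hA} the projection $R \to \CC$ induces a homomorphism
    $\cB \to \OO_M$, and each $f \in R_+$ acts on $\cB$ with
    trace~$\pi^*p_f$;
  \item \label{hB} $\dim \pi^{-1}(0) \le n$;
  \item \label{hC} for every $l \ge 0$ we have
    $H^q(M,\cB^{\otimes l}) = 0$ for $q > 0$, and the natural map
    $A_n \otimes R^{\otimes l} \to H^0(M,\cB^{\otimes l})$ is
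    surjective.
  \end{enumerate}
  Let $\cN$ be the kernel of $\cB \to \OO_M$ and $W$ the
  scheme-theoretic fiber $\pi^{-1}(0)$. Then $W$ is regularly embedded
  of codimension~$n$ with conormal bundle $\cN|_W$. Moreover,
  \begin{equation} \label{eCone}
    T_n \cong \bigoplus_{k \ge 0} H^0(W,\Sym^k \cN), \qquad
    H^q(W,\Sym^k \cN) = 0 \quad (q > 0,\ k \ge 0),
  \end{equation}
  where the isomorphism of graded algebras sends the class of~$p_f$ to
  the section~$f$, and
  \begin{equation} \label{eD}
    \dim_\CC A_n/\fm_n^{k+1} = \dim_\CC D_{n,k} \qquad (k \ge 0).
  \end{equation}
\end{lemma}

\begin{proof}
  Since $A_n$ is normal, $H^0(M,\OO_M) = A_n$. The bundle $\cN$ has
  rank~$n$ and is generated by~$R_+$. By~(\ref{hA}), the trace map
  $\tau\colon \cN \to \OO_M$ has image $\cI := \fm_n \OO_M$, the ideal
  of~$W$. So $W$ is locally defined by $n$ equations. These form a
  regular sequence by~(\ref{hB}), because $M$ is Cohen--Macaulay of
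  dimension~$2n$. This proves the first claim and shows that
  $\cI^k/\cI^{k+1} = \Sym^k \cN|_W$.

  Fix $k \ge 0$ and consider the locally free algebra
  $\cV := (\cB^{\otimes k})^{S_k}$, whose power sums we denote
  by~$p'_f$. For $c \in \{0,1\}$ define a $\cV$-linear map
  \[
  \sigma_c\colon \cN \otimes \cV \to \cV, \qquad
  f \otimes v \mapsto \left(\tau(f) + c\,p'_f\right) v,
  \]
  and let $\cQ_c$ be its cokernel. The relative spectrum of~$\cV$ is
  finite and flat over~$M$, so it is Cohen--Macaulay of pure
  dimension~$2n$. We claim that the zero locus of~$\sigma_c$ in it lies
  over~$W$. This is clear for $c = 0$. For $c = 1$, a point of the zero
  locus gives a homomorphism $A_n \otimes A_k \to \CC$ that kills~$J$.
  This amounts to $n+k$ points of $\Spec R$ whose power sums all
  vanish, so all these points are the origin. By~(\ref{hB}) the zero
  locus has codimension at least~$n$, and therefore the Koszul complex
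  \begin{equation} \label{eKoszul}
    0 \to \Lambda^n \cN \otimes \cV \to \cdots \to \cN \otimes \cV
    \xrightarrow{\ \sigma_c\ } \cV \to \cQ_c \to 0
  \end{equation}
  is exact.

  The sheaf $\Lambda^r \cN \otimes \cV$ is the image of an idempotent
  on $\cB^{\otimes (r+k)}$, composed of permutations and of the
  projection $\cB \to \cN$. The same idempotent acts on
  $R^{\otimes (r+k)}$. So by~(\ref{hC}) this sheaf has no higher
  cohomology, and all its sections come from
  $A_n \otimes \Lambda^r R_+ \otimes A_k$. It follows that $\cQ_c$ has
  no higher cohomology and that~\eqref{eKoszul} stays exact on global
  sections. The spaces of sections are finitely generated graded
  $A_n$-modules and the maps preserve degrees. Apart from~$\cQ_c$, the
  terms do not depend on~$c$, so comparing Hilbert series gives
  \begin{equation} \label{eSame}
    \dim_\CC H^0(M,\cQ_0) = \dim_\CC H^0(M,\cQ_1).
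  \end{equation}

  First take $c = 0$. Then
  $\cQ_0 = \cV|_W \cong \bigoplus_{j \le k} \Sym^j \cN|_W$ by
  Proposition~\ref{pPower}. Since $k$ is arbitrary, we obtain the
  vanishing in~\eqref{eCone}, and we see that
  $\Sym^j R_+ \to H^0(W,\Sym^j \cN)$ is surjective for all~$j$. In other
  words, $\fm_n^j$ maps onto $H^0(M,\cI^j/\cI^{j+1})$. So the
  homogeneous ideals $F^j := H^0(M,\cI^j)$ of~$A_n$ satisfy
  $F^j = \fm_n^j + F^{j+1}$, and hence $F^j = \fm_n^j + F^i$ for all
  $i \ge j$. By Krull's intersection theorem, $\bigcap_i F^i = 0$. Thus
  in any fixed degree $F^i$ vanishes for large~$i$, and we conclude that
  $F^j = \fm_n^j$. This proves~\eqref{eCone}. It also shows that the
  left-hand side of~\eqref{eSame} is $\dim_\CC A_n/\fm_n^{k+1}$.

  Now take $c = 1$. The surjection
  $\phi\colon A_n \otimes A_k \to H^0(M,\cV)$ induces a surjection
  $D_{n,k} \to H^0(M,\cQ_1)$, and it remains to show that the latter is
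  injective. By Proposition~\ref{pPower}, the rule
  \[
  p'_{f_1} \cdots p'_{f_j} \mapsto (-1)^j \tau(f_1) \cdots \tau(f_j)
  \qquad (0 \le j \le k)
  \]
  defines an $\OO_M$-linear map $\cV \to \OO_M$. The same rule, with
  $p_f$ in place of $\tau(f)$, defines an $A_n$-linear map
  $\rho\colon A_n \otimes A_k \to A_n$. These maps are compatible, so
  $\rho$ factors through~$\phi$. Moreover, $\rho(w) \equiv w$
  modulo~$J$ for every~$w$. Suppose that $w$ maps to zero in
  $H^0(M,\cQ_1)$. Then $\phi(w)$ comes from $H^0(M,\cN \otimes \cV)$,
  so $\phi(w) = \phi(w')$ for some $w' \in J$. Hence
  $w \equiv \rho(w) = \rho(w') \equiv w' \equiv 0$ modulo~$J$,
  and~\eqref{eD} follows.
\end{proof}

For a graded module $L$ we use the shift convention $L(a)_k = L_{a+k}$.

\begin{lemma} \label{lGor}
  In the situation of Lemma~\ref{lModel}, suppose that $M$ is smooth,
  that $H^q(W,\omega_M \otimes \Sym^k \cN) = 0$ for $q > 0$ and
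  $k \ge 0$, and that for some integer~$e$ there is an isomorphism of
  graded $T_n$-modules
  \[
  \bigoplus_{k \ge 0} H^0(W,\omega_M \otimes \Sym^k \cN) \cong T_n(-e).
  \]
  Then $T_n$ is Gorenstein with canonical module $T_n(-n-e)$.
\end{lemma}

\begin{proof}
  Let $Y := \Proj_W \Sym(\cN|_W)$. This is a projective local complete
  intersection of pure dimension $d := 2n-1$. Adjunction gives
  $\omega_W = \omega_M \otimes (\det \cN)^{-1}|_W$, so, omitting
  pullbacks from the notation,
  \[
  \omega_Y = \omega_W \otimes \det \cN \otimes \OO_Y(-n)
  = \omega_M \otimes \OO_Y(-n).
  \]
  For $k \ge 0$, the sheaf $\OO_Y(k)$ has no higher cohomology and its
  space of sections is $(T_n)_k$, by~\eqref{eCone}. For $-n < k < 0$ it
  has no cohomology at all, since $Y$ is a $\mathbb{P}^{n-1}$-bundle.
  For $k \le -n$, Serre duality gives
  \begin{equation} \label{eSerre}
    H^q(Y,\OO_Y(k))^* \cong
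    H^{d-q}(W,\omega_M \otimes \Sym^{-n-k} \cN),
  \end{equation}
  which vanishes unless $q = d$.

  The sheaf $\OO_Y(1)$ is globally generated and defines a morphism
  $g\colon Y \to \Proj T_n$. Applying the Leray spectral sequence to
  $\OO_Y(k)$ for large~$k$, we find $g_* \OO_Y = \OO$ and
  $R^q g_* \OO_Y = 0$ for $q > 0$. So $\OO(k)$ has the same cohomology
  on $\Proj T_n$ as on~$Y$, for every integer~$k$. Therefore
  $T_n = \bigoplus_{k \in \mathbb{Z}} H^0(\Proj T_n,\OO(k))$, and there
  is no cohomology in degrees $0 < q < d$. Since $\dim T_n = d+1$, this
  says that $T_n$ is Cohen--Macaulay. Its canonical module is
  $\bigoplus_k H^d(Y,\OO_Y(-k))^*$. The isomorphisms~\eqref{eSerre} are
  compatible with multiplication by sections of $\OO_Y(1)$, so this
  module is $T_n(-n-e)$.
\end{proof}

\section{The tangent cone of $\Sym^n(\CC^2/\Gamma)$} \label{sMain}

For the rest of the paper, $\Gamma \subset \SL_2(\CC)$ is a finite
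subgroup, $R = \CC[x,y]^\Gamma$ and $n \ge 1$. So $A_n$ is the invariant
ring of $\Gamma \wr S_n$. We write $L := \CC x \oplus \CC y$, and $\one$
for the trivial $\Gamma$-module.

\paragraph{Some Hilbert schemes.}
Consider the $\Gamma$-module
\[
E := (\CC\Gamma)^n \oplus \one.
\]
Let $H$ be the Hilbert scheme of $\Gamma$-stable subschemes
$Z \subset \CC^2$ with $H^0(\OO_Z) \cong E$, and let $\cE$ be its
tautological bundle, a quotient algebra of $\CC[x,y] \otimes \OO_H$. We
recall the description of $H$ as a quiver variety (see
\cite{Nak94,Nak99,VV}). Put $G := \Aut_\Gamma(E)$,
$\fg := \End_\Gamma(E)$ and
\[
U := \Hom_\Gamma(L \otimes E,E) \oplus E^\Gamma \oplus (E^*)^\Gamma.
\]
We write a point of $U$ as $(X,Y,i,j)$, where $X$ and~$Y$ are the
endomorphisms of~$E$ attached to $x$ and~$y$. Let $U^s$ be the open set
where $i$ generates~$E$ under $X$ and~$Y$. The map
\[
\mu\colon U^s \to \fg, \qquad (X,Y,i,j) \mapsto XY - YX + i \otimes j,
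\]
is smooth, and $j = 0$ on $\mu^{-1}(0)$. Sending a point to the ideal
$\{f \mid f(X,Y)\,i = 0\}$ makes $\mu^{-1}(0)$ a principal $G$-bundle
over~$H$, and $\cE$ is the vector bundle associated with~$E$. The scheme
$H$ is smooth and symplectic, and it is connected by
Crawley-Boevey~\cite{CB}.

Let $M \subseteq H$ be the reduced closed subscheme of all $Z$ that
contain the origin, and put
\[
\cB := \cE^\Gamma|_M.
\]
This is a quotient algebra of $R \otimes \OO_M$, locally free of rank
$\dim E^\Gamma = n+1$. Scaling on $\CC^2$ gives compatible actions of
$\CC^\times$ on $M$ and~$\cB$.

If $\Gamma \ne \{1\}$, then $\Gamma$ acts freely outside the origin and
the length $n|\Gamma|+1$ is not divisible by~$|\Gamma|$. So $M = H$. If
$\Gamma = \{1\}$, then $H = \Hilb^{n+1}(\CC^2)$. The universal family
$F \subset H \times \CC^2$ is finite and flat over~$H$ and is a
Cohen--Macaulay variety. Translation gives an isomorphism
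\begin{equation} \label{eTransl}
  F \cong M \times \CC^2, \qquad (Z,P) \mapsto (Z-P,P).
\end{equation}
So in both cases $M$ is a Cohen--Macaulay variety.

The cycle of any $Z \in M$ has the form
$[0] + \sum_{a=1}^n \sum_{\gamma \in \Gamma} [\gamma P_a]$. This formula
defines a morphism $\Spec A_n \to \Sym^{n|\Gamma|+1}(\CC^2)$, which is a
closed immersion because power sums generate~$A_n$. As $M$ is reduced,
the Hilbert--Chow morphism therefore induces a projective morphism
\[
\pi\colon M \to \Spec A_n.
\]
It is an isomorphism over the open set where the $P_a$ lie in $n$
distinct nonzero orbits.

Since $M$ is reduced, hypothesis~(\ref{hA}) of Lemma~\ref{lModel} can be
checked at points. Each $Z$ contains the origin, which gives the
homomorphism $\cB \to \OO_M$. A nonzero orbit occurring $m$ times among
the $\Gamma P_a$ contributes a local factor of dimension~$m$ to
$H^0(\OO_Z)^\Gamma$, so $f \in R_+$ has trace $\sum_a f(P_a)$.
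Hypothesis~(\ref{hB}) also holds. For $\Gamma \ne \{1\}$, the map $\pi$
is a symplectic resolution, so it is semismall (Kaledin~\cite{Kal}) and
its fibers have dimension at most~$n$. For $\Gamma = \{1\}$, the fiber
$\pi^{-1}(0)$ is the punctual Hilbert scheme of length $n+1$, which is
irreducible of dimension~$n$ (Brian\c{c}on~\cite{Bri}). This leaves
hypothesis~(\ref{hC}).

\paragraph{Some vanishing.}
For $\Gamma$-modules $\beta$ and~$\beta'$ set
\[
(\beta,\beta') := 2 \dim \Hom_\Gamma(\beta,\beta') -
\dim \Hom_\Gamma(L \otimes \beta,\beta'),
\]
and extend this bilinearly to virtual modules. For trivial~$\Gamma$ the
form is zero. Otherwise, by the McKay correspondence, it is the Cartan
form of an affine Dynkin diagram. So it is symmetric, even and positive
semidefinite, its radical is spanned by the regular representation, and
$(\one,\one) = 2$. The vanishing rests on the following inequality.

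\begin{lemma} \label{lIneq}
  If $E = E' \oplus E''$ as $\Gamma$-modules and $E'' \ne 0$, then
  $\dim (E'')^\Gamma - (E',E'') > 0$.
\end{lemma}

\begin{proof}
  This is clear for trivial~$\Gamma$, so assume $\Gamma \ne \{1\}$.
  Write $\beta := E''$. Since $E - \one$ lies in the radical,
  \[
  -2\,(E',E'') = 2\,(\beta - \one,\beta) =
  (\beta,\beta) + (\beta - \one,\beta - \one) - 2.
  \]
  At most one of $\beta$ and $\beta - \one$ lies in the radical, so the
  right-hand side is nonnegative. This settles the case
  $\beta^\Gamma \ne 0$. If $\beta^\Gamma = 0$, then neither $\beta$ nor
  $\beta - \one$ is a multiple of the regular representation, because
  $\beta$ is a nonzero genuine module. Then the right-hand side is at
  least~$2$.
\end{proof}

\begin{prop} \label{pVanish}
  For every $l \ge 0$ we have $H^q(H,\cE^{\otimes l}) = 0$ for $q > 0$,
  and the image of $\CC[x,y]^{\otimes l}$ generates
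  $H^0(H,\cE^{\otimes l})$ as a module over $H^0(H,\OO_H)$.
\end{prop}

\begin{proof}
  Let $V := \Lambda^r \fg^* \otimes E^{\otimes l}$ for some $r \ge 0$.
  Following the method of Teleman~\cite{Tel}, we first show that
  restriction is an isomorphism
  \begin{equation} \label{eQuant}
    H^q(U,\OO \otimes V)^G \cong H^q(U^s,\OO \otimes V)^G
    \qquad \text{for all } q.
  \end{equation}
  At each point of~$U$, the vector $i$ generates a $\Gamma$-submodule
  of~$E$ under $X$ and~$Y$. Let $U^{(d)}$ be the open set where this
  submodule has dimension at least~$d$. Then $U^{(0)} = U$ and
  $U^{(\dim E)} = U^s$. On the reduced scheme
  $U^{(d)} \setminus U^{(d+1)}$ the submodules form a vector bundle, so
  this scheme splits into open and closed strata according to their
  isomorphism type. By the long exact sequence of local cohomology, it
  suffices to show that
  \begin{equation} \label{eLocal}
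    H^q_S(U^{(d)},\OO \otimes V)^G = 0 \qquad \text{for all } q
  \end{equation}
  for each nonempty stratum $S$ with $d < \dim E$.

  Choose a decomposition $E = E' \oplus E''$ with $E'$ of the type
  of~$S$. Let $\lambda\colon \CC^\times \to G$ act with weight~$0$
  on~$E'$ and weight~$1$ on~$E''$. We get weight decompositions
  $U = U_{-1} \oplus U_0 \oplus U_1$ and
  $\fg = \fg_{-1} \oplus \fg_0 \oplus \fg_1$, where
  \[
  U_1 = \Hom_\Gamma(L \otimes E',E'') \oplus (E'')^\Gamma, \qquad
  \fg_1 = \Hom_\Gamma(E',E'').
  \]
  The stabilizer $P \subseteq G$ of~$E'$ is a parabolic subgroup whose
  unipotent radical has Lie algebra~$\fg_{-1}$. The points at which $i$
  generates exactly~$E'$ form a set $S' = U_{-1} \times U_0^\circ$ with
  $U_0^\circ$ open in~$U_0$. The equivariant morphism $S \to G/P$ given
  by the generated submodule identifies $S$ with $G \times_P S'$. So $S$
  is smooth of codimension $b := \dim U_1 - \dim \fg_1$. Its normal
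  bundle~$N$, restricted to~$S'$, is a $\lambda$-equivariant quotient of
  $\OO_{S'} \otimes U_1$.

  The only nonzero local cohomology sheaf of $\OO$ along~$S$ is the
  $b$th, and it has an exhaustive increasing filtration with quotients
  $\det N \otimes \Sym^m N$, $m \ge 0$. So for~\eqref{eLocal} it is
  enough to prove $H^*(S,\cF)^G = 0$ for
  $\cF := \det N \otimes \Sym^m N \otimes V$. All weights of~$\lambda$
  on~$V$ are at least $-\dim \fg_1$. Hence $\cF|_{S'}$ is a quotient of
  the tensor product of $\OO_{S'}$ with a representation of~$\lambda$
  whose weights are at least
  \[
  b - \dim \fg_1 = \dim (E'')^\Gamma - (E',E''),
  \]
  and this is positive by Lemma~\ref{lIneq}. Cover $S'$ by products of
  $U_{-1}$ with affine open subsets of~$U_0^\circ$. Functions on these
  products have nonnegative weights, so the \v{C}ech complex shows that
  all weights on $H^*(S',\cF)$ are positive. There is a spectral
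  sequence
  \[
  H^s\left(P,H^t(S',\cF)\right) \Longrightarrow H^{s+t}(S,\cF)^G.
  \]
  The cohomology of~$P$ consists of the Levi invariants in the Lie
  algebra cohomology of~$\fg_{-1}$. So the term on the left is a
  subquotient of the weight zero part of
  $\Lambda^s (\fg_{-1})^* \otimes H^t(S',\cF)$. This part is zero,
  since $(\fg_{-1})^*$ has weight~$1$. We have
  proved~\eqref{eQuant}.

  As $\mu$ is smooth, the Koszul complex with terms
  $\OO_{U^s} \otimes \Lambda^r \fg^*$ resolves the structure sheaf of
  $\mu^{-1}(0)$. Tensor it with $E^{\otimes l}$. Since $U$ is affine,
  \eqref{eQuant} shows that the terms have no invariant higher
  cohomology. Therefore
  \[
  H^q(H,\cE^{\otimes l}) =
  H^q\left(\mu^{-1}(0),\OO \otimes E^{\otimes l}\right)^G
  \]
  vanishes for $q > 0$, and for $q = 0$ it is a quotient of
  $(\CC[U] \otimes E^{\otimes l})^G$.

  Finally, write $E = \bigoplus_\chi E_\chi \otimes \chi$, with $\chi$
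  running through the simple $\Gamma$-modules. Then
  $G = \prod_\chi \GL(E_\chi)$, and $U$ is the sum of $E_{\one}$, its
  dual, and spaces $\Hom(E_\chi,E_{\chi'})$. By the first fundamental
  theorem for general linear groups, the $\CC[U]^G$-module
  $(\CC[U] \otimes E^{\otimes l})^G$ is generated by tensor products of
  $l$ vectors, each obtained by applying to~$i$ a sequence of the
  components $E_\chi \to E_{\chi'}$ and then a $G$-linear inclusion
  into~$E$. These components and inclusions can be expressed through
  $X$, $Y$ and matrix units of~$\CC\Gamma$. The group $\Gamma$ fixes~$i$
  and normalizes the span of $X$ and~$Y$, and $X$ and~$Y$ commute on
  $\mu^{-1}(0)$. So on $\mu^{-1}(0)$ each of these vectors equals
  $f(X,Y)\,i$ for some $f \in \CC[x,y]$. This is the section of~$\cE$
  defined by~$f$.
\end{proof}

\begin{cor} \label{cHyp}
  The variety $M$ and the algebra $\cB$ satisfy all hypotheses of
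  Lemma~\ref{lModel}.
\end{cor}

\begin{proof}
  Only~(\ref{hC}) remains. For $\Gamma \ne \{1\}$, take
  $\Gamma^l$-invariants in Proposition~\ref{pVanish}. For
  $\Gamma = \{1\}$, the pullback $\cE_F$ of~$\cE$ to~$F$ corresponds
  under~\eqref{eTransl} to the pullback of~$\cB$. Since the direct image
  of $\OO_F$ on~$H$ is~$\cE$, we get
  \[
  H^q(H,\cE^{\otimes (l+1)}) = H^q(F,\cE_F^{\otimes l}) \cong
  H^q(M,\cB^{\otimes l}) \otimes \CC[x,y].
  \]
  This gives the vanishing. It also shows that every section of
  $\cB^{\otimes l}$ is the restriction to $M \times \{0\}$ of a section
  on~$F$. By Proposition~\ref{pVanish} the latter is a combination of
  elements of $R^{\otimes l}$ with regular functions as coefficients,
  and these functions restrict to elements of $H^0(M,\OO_M) = A_n$.
\end{proof}

\paragraph{Main result.}
We can now describe the tangent cone.

\begin{theorem} \label{main}
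  Let $\Gamma \subset \SL_2(\CC)$ be a finite subgroup and $n \ge 1$.
  \begin{enumerate}
  \item \label{mainA} If $\Gamma \ne \{1\}$, then $T_n$ is Gorenstein
    with canonical module $T_n(-n)$, and
    \[
    \dim_\CC A_n/\fm_n^{k+1} = \binom{n+k}{n}^2 \qquad (k \ge 0).
    \]
    The multiplicity of $A_n$ at~$\fm_n$ is $\binom{2n}{n}$.
  \item \label{mainB} If $\Gamma = \{1\}$, then $T_n$ is a Gorenstein
    domain with canonical module $T_n(-n-1)$. It is isomorphic to the
    subalgebra of the polynomial ring
    $\CC[h_1,\dots,h_n,w_1,\dots,w_n]$ generated by the elements
    \begin{equation} \label{eGens}
      \sum_{i=1}^n w_i \cdot [x^i]\left(x^a (h_1 x + \cdots +
        h_n x^n)^b\right) \qquad (a,b \ge 0,\ 1 \le a+b \le n),
    \end{equation}
    where $[x^i]$ denotes the coefficient of~$x^i$. Moreover,
    \[
    \dim_\CC A_n/\fm_n^{k+1} =
    \frac{1}{n+1}\binom{n+k}{n}\binom{n+k+1}{n} \qquad (k \ge 0),
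    \]
    so the multiplicity is $\frac{1}{n+1}\binom{2n}{n}$.
  \end{enumerate}
\end{theorem}

We look at the smallest cases before giving the proof.

\begin{ex}
  \begin{enumerate}
  \item Let $n = 1$ and $\Gamma \ne \{1\}$. Then $M$ is the minimal
    resolution of $\CC^2/\Gamma$ and $W$ is Artin's fundamental cycle.
    The tangent cone is a quadric in~$\CC^3$, in agreement with
    $\dim_\CC A_1/\fm_1^{k+1} = (k+1)^2$. The quadric has rank~$3$ in
    type~$A_1$, rank~$2$ in the other types~$A$, and rank~$1$ in types
    $D$ and~$E$. So in~(\ref{mainA}) the tangent cone need not be
    irreducible or reduced.
  \item Let $n = 2$ and $\Gamma \ne \{1\}$. The graded pieces of $T_2$
    have dimensions $1,8,27,64,\dots$. So the singularity has embedding
    dimension~$8$ and multiplicity~$6$, and its tangent cone lies on
    $36 - 27 = 9$ independent quadrics. For $\Gamma = \{\pm 1\}$ this is
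    the quotient by the Weyl group of type~$B_2$.
  \item Let $n = 2$ and $\Gamma = \{1\}$. The elements~\eqref{eGens} are
    \[
    w_1, \qquad w_1 h_1 + w_2 h_2, \qquad w_2, \qquad w_2 h_1, \qquad
    w_2 h_1^2.
    \]
    They generate the coordinate ring of the product of $\CC^2$ with a
    quadric cone, as they should, since
    $\Sym^2(\CC^2) \cong \CC^2 \times \CC^2/\{\pm 1\}$.
  \end{enumerate}
\end{ex}

\begin{proof}[Proof of Theorem~\ref{main}]
  We begin with the statements about the structure of~$T_n$. By
  Corollary~\ref{cHyp}, Lemma~\ref{lModel} applies in both cases.
  \medskip

  $\bullet$ Suppose that $\Gamma \ne \{1\}$. Then $M$ is smooth and
  symplectic, so $\omega_M \cong \OO_M$. By~\eqref{eCone} the hypotheses
  of Lemma~\ref{lGor} hold with $e = 0$. Thus $T_n$ is Gorenstein with
  canonical module $T_n(-n)$.
  \medskip

  $\bullet$ Suppose that $\Gamma = \{1\}$. We first show that $T_n$ is a
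  domain. The subschemes $Z \in M$ for which $1,x,\dots,x^n$ is a basis
  of $H^0(\OO_Z)$ are given by the ideals
  \[
  \left(x\,(x^n + g_1 x^{n-1} + \cdots + g_n),\
    y - h_1 x - \cdots - h_n x^n\right).
  \]
  They form an open subset of~$M$, which is an affine space with
  coordinates $g_i$ and~$h_i$. On it, $W$ is set-theoretically the locus
  $g_1 = \cdots = g_n = 0$. By Newton's identities the $g_i$ lie in the
  ideal generated by $p_x,\dots,p_{x^n}$, so they generate the ideal
  of~$W$. Hence $W$ has a smooth open subset
  $W^\circ = \Spec \CC[h_1,\dots,h_n]$. Now $W$ is irreducible, and it
  has no embedded components, being a local complete intersection in a
  Cohen--Macaulay variety. So $W$ is integral. By~\eqref{eCone}, $T_n$
  therefore embeds into the algebra of sections of $\Sym \cN$
  over~$W^\circ$. On $W^\circ$ the bundle $\cN$ is free on the classes
  $w_i$ of~$x^i$ $(1 \le i \le n)$, so this algebra is
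  $\CC[h_1,\dots,h_n,w_1,\dots,w_n]$. The class of $p_{x^a y^b}$ maps
  to the element~\eqref{eGens}, and to zero if $a + b > n$. These
  classes generate~$T_n$, which proves the stated description.

  For the Gorenstein property we need a smooth model. The nested Hilbert
  scheme of pairs $Z' \subset Z$ of lengths $n$ and $n+1$ is a smooth
  variety of dimension $2n+2$, and the pairs supported at the origin
  form a subset of dimension~$n$ (see \cite{Cheah,ES}). Let $\cL$ be the
  line bundle with fiber $\ker(H^0(\OO_Z) \to H^0(\OO_{Z'}))$. Then the
  canonical bundle is $\cL^{-1}$ (see \cite[Section~3.6]{Hai01}). Let
  $M'$ be the fiber over the origin of the map to $\CC^2$ that gives the
  point at which $Z$ and~$Z'$ differ. By translation, the nested Hilbert
  scheme is $M' \times \CC^2$. So $M'$ is a smooth variety with
  $\omega_{M'} \cong \cL^{-1}$. It has projective birational morphisms
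  \[
  u\colon M' \to M, \quad (Z',Z) \mapsto Z, \qquad \text{and} \qquad
  v\colon M' \to \Hilb^n(\CC^2), \quad (Z',Z) \mapsto Z'.
  \]
  The universal family $F$ has rational singularities (it is smooth for
  $n = 1$; otherwise see Song~\cite{Song}), and by~\eqref{eTransl} so
  does~$M$. Hence $Ru_* \OO_{M'} = \OO_M$, and by the projection formula
  $M'$ and $u^*\cB$ satisfy the hypotheses of Lemma~\ref{lModel}. For
  the rest of this step, $\cN$ and $W$ refer to~$M'$.

  Let $\cN'$ be the quotient of the tautological bundle on
  $\Hilb^n(\CC^2)$ by the constants. Identifying $\cN$ with
  $u^*\cB/\OO_{M'}$, we get an exact sequence of vector bundles
  $0 \to \cL \to \cN \to v^*\cN' \to 0$. It yields exact sequences
  \begin{gather}
    0 \to v^*\Lambda^{r-1} \cN' \to \omega_{M'} \otimes \Lambda^r \cN
    \to \omega_{M'} \otimes v^*\Lambda^r \cN' \to 0, \label{eExt} \\
    0 \to \Sym^{k-1} \cN \to \omega_{M'} \otimes \Sym^k \cN
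    \to \omega_{M'} \otimes v^*\Sym^k \cN' \to 0 \label{eSym}
  \end{gather}
  for $r,k \ge 0$, where negative powers are zero. Since $v$ is a
  projective birational morphism of smooth varieties,
  $Rv_* \OO_{M'} = \OO$ and $Rv_* \omega_{M'} = \omega$. So
  by~\eqref{eExt}, each $Rv_*(\omega_{M'} \otimes \Lambda^r \cN)$ is a
  vector bundle in degree zero. Apply $Rv_*$ to the Koszul resolution of
  $\omega_{M'}|_W$. We find that $\omega_{M'}|_W$ has no higher direct
  images, and that $v_*(\omega_{M'}|_W)$ has a locally free resolution
  of length at most~$n$. But this sheaf is supported on the punctual
  Hilbert scheme of length~$n$, which has codimension $n+1$ in
  $\Hilb^n(\CC^2)$. On a smooth variety, the projective dimension of a
  nonzero coherent sheaf is at least the codimension of its support.
  Therefore
  \[
  Rv_*(\omega_{M'}|_W) = 0.
  \]
  By the projection formula, the restriction to $W$ of the last term
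  of~\eqref{eSym} has no cohomology. So
  \[
  H^q(W,\Sym^{k-1} \cN) \cong H^q(W,\omega_{M'} \otimes \Sym^k \cN)
  \]
  for all $q,k \ge 0$. These isomorphisms are given by multiplication by
  a fixed section of $\cL^{-1} \otimes \cN$, so they are $T_n$-linear.
  Thus Lemma~\ref{lGor} applies with $e = 1$.
  \medskip

  The numerical statements are proved in the next paragraph.
\end{proof}

\paragraph{Reciprocity.}
Write $\ell_n(k) := \dim_\CC A_n/\fm_n^{k+1}$. Equation~\eqref{eD} holds
for every $n \ge 1$, and its right-hand side is symmetric in $n$
and~$k$. Hence
\begin{equation} \label{eRecip}
  \ell_n(k) = \ell_k(n) \qquad (n,k \ge 1).
\end{equation}
Together with the Gorenstein property, this determines~$\ell_n$.

\begin{proof}[Proof of Theorem~\ref{main} (continued)]
  Put $e = 0$ in case~(\ref{mainA}) and $e = 1$ in case~(\ref{mainB}).
  The claimed value of $\ell_n(k)$ is
  \[
  Q_n(k) := \frac{(n+k)!\,(n+k+e)!}{n!\,(n+e)!\,k!\,(k+e)!} =
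  \frac{1}{n!\,(n+e)!} \prod_{i=1}^n (k+i)(k+i+e).
  \]
  The first expression is symmetric in $n$ and~$k$. The second is a
  polynomial in~$k$ of degree~$2n$, which is invariant under
  $k \mapsto a - k$ for $a := -n-e-1$. It satisfies $Q_n(0) = 1$ and
  $Q_n(-1) = 0$.

  On the other hand, $\ell_n$ is the Hilbert function of the polynomial
  extension $T_n[z]$ with $\deg z = 1$. This is a standard graded
  Gorenstein ring of dimension $2n+1$ with canonical module
  $T_n[z](a)$. So its Hilbert polynomial $P_n$ has degree~$2n$,
  satisfies $P_n(a-k) = P_n(k)$, and agrees with the Hilbert function
  for all $k > a$ (see \cite[Section~4.4]{BH}). In particular,
  $P_n(0) = 1$ and $P_n(-1) = 0$.

  We show $P_n = Q_n$ by induction on~$n$. For $1 \le k < n$, the
  induction hypothesis and~\eqref{eRecip} give
  $P_n(k) = \ell_k(n) = Q_k(n) = Q_n(k)$. So $P_n - Q_n$ vanishes at
  $-1,0,\dots,n-1$, and by symmetry also at $a,a-1,\dots,a-n+1$. Since
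  $a \le -2$, these are $2n+1$ distinct points, and so $P_n = Q_n$. The
  multiplicity is $(2n)!$ times the leading coefficient of~$Q_n$, that
  is, $(2n)!/(n!\,(n+e)!)$.
\end{proof}

Euler's transformation of the hypergeometric series turns these formulas
into the Hilbert series of~$T_n$. It is
\[
\frac{1}{(1-z)^{2n}} \sum_{i=0}^n \binom{n}{i}^2 z^i
\quad (\Gamma \ne \{1\}), \qquad
\frac{1}{(1-z)^{2n}} \sum_{i=0}^{n-1}
\frac{1}{n}\binom{n}{i}\binom{n}{i+1} z^i \quad (\Gamma = \{1\}).
\]
The numerators are the Narayana polynomials of types $B_n$
and~$A_{n-1}$. The theorem also has a global form.

\begin{cor}
  Let $X$ be a quasi-projective complex surface with at most rational
  double points, and let $\xi = \sum_i n_i [P_i]$ be a point of
  $\Sym^n X$, with the $P_i$ distinct. Then the tangent cone of
  $\Sym^n X$ at~$\xi$ is Gorenstein, and the multiplicity is
  \[
  \prod_{P_i \text{ singular}} \binom{2n_i}{n_i} \cdot
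  \prod_{P_i \text{ smooth}} \frac{1}{n_i+1}\binom{2n_i}{n_i}.
  \]
  If all $P_i$ are smooth points, then the tangent cone is reduced and
  irreducible.
\end{cor}

\begin{proof}
  Near $P_i$, the surface $X$ is analytically isomorphic to some
  $\CC^2/\Gamma_i$. So near~$\xi$, the variety $\Sym^n X$ is
  analytically isomorphic to $\prod_i \Sym^{n_i}(\CC^2/\Gamma_i)$. The
  associated graded ring at $\xi$ is therefore the tensor product
  over~$\CC$ of the corresponding rings~$T_{n_i}$. Hilbert series and
  multiplicities multiply, and a tensor product over $\CC$ of Gorenstein
  algebras, or of domains, is again of the same kind.
\end{proof}

\begin{rem}
  For $\Gamma = \{1\}$, the fact that $T_n$ is a domain says that the
  $\fm_n$-adic order is a valuation on the ring of diagonal invariants
  of~$S_n$. In particular, all powers of $\fm_n$ are integrally closed.
\end{rem}

\section{A question about coinvariants} \label{sQuestion}

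The algebras $D_{n,k}$ are of interest in their own right. Let
\[
C_N := R^{\otimes N}/\fm_N R^{\otimes N}
\]
be the coinvariant algebra of $S_N$ acting on~$R^{\otimes N}$. Averaging
shows that $D_{n,k}$ is the ring of invariants of $S_n \times S_k$ in
$C_{n+k}$. Feigin and Loktev~\cite{FL} identified these spaces with the
weight spaces of the local Weyl modules of $\mathfrak{sl}_2 \otimes R$.
For $\Gamma = \{1\}$, Haiman~\cite{Hai02} determined the $S_N$-module
$C_N$, which has dimension $(N+1)^{N-1}$. In that case the dimension of
$D_{n,k}$ was known to be a Narayana number (see~\cite{FL}, and
\cite{ADDHL} for a bigraded refinement), and Theorem~\ref{main}
and~\eqref{eD} recover this value. For the Kleinian singularities they
give the following.

\begin{cor} \label{cCoinv}
  If $\Gamma \ne \{1\}$ and $0 \le n \le N$, then the invariants of
  $S_n \times S_{N-n}$ in $C_N$ have dimension $\binom{N}{n}^2$.
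\end{cor}

The same numbers arise from $(\CC^N)^{\otimes N} \otimes \mathrm{sgn}$,
with $S_N$ permuting the tensor factors, because its invariants under
$S_n \times S_{N-n}$ are $\Lambda^n \CC^N \otimes \Lambda^{N-n} \CC^N$.

\begin{question}
  Is $C_N$ isomorphic to $(\CC^N)^{\otimes N} \otimes \mathrm{sgn}$ as an
  $S_N$-module, and so of dimension~$N^N$, for every nontrivial finite
  subgroup $\Gamma$ of $\SL_2(\CC)$?
\end{question}

By Corollary~\ref{cCoinv} and Young's rule, every simple module whose
partition has at most two rows occurs with the same multiplicity on both
sides. Our argument does not reach the other multiplicities.

\begin{thebibliography}{99}

\bibitem{AF} J.~Alev and L.~Foissy, \emph{Le groupe des traces de
    Poisson de certaines alg\`ebres d'invariants}, Comm. Algebra
  \textbf{37} (2009).

\bibitem{Artin} M.~Artin, \emph{On isolated rational singularities of
    surfaces}, Amer. J. Math. \textbf{88} (1966).

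\bibitem{ADDHL} J.-C. Aval, M.~D'Adderio, M.~Dukes, A.~Hicks and
  Y.~Le~Borgne, \emph{Statistics on parallelogram polyominoes and a
    $q,t$-analogue of the Narayana numbers}, arXiv:1301.4803.

\bibitem{Bri} J.~Brian\c{c}on, \emph{Description de
    $\Hilb^n \CC\{x,y\}$}, Invent. Math. \textbf{41} (1977).

\bibitem{BH} W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay Rings},
  revised edition, Cambridge University Press, 1998.

\bibitem{Cheah} J.~Cheah, \emph{Cellular decompositions for nested
    Hilbert schemes of points}, Pacific J. Math. \textbf{183} (1998).

\bibitem{CB} W.~Crawley-Boevey, \emph{Geometry of the moment map for
    representations of quivers}, Compositio Math. \textbf{126} (2001).

\bibitem{ES} G.~Ellingsrud and S.~A. Str{\o}mme, \emph{An intersection
    number for the punctual Hilbert scheme of a surface}, Trans. Amer.
  Math. Soc. \textbf{350} (1998).

\bibitem{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic reflection
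    algebras, Calogero--Moser space, and deformed Harish-Chandra
    homomorphism}, Invent. Math. \textbf{147} (2002).

\bibitem{FL} B.~Feigin and S.~Loktev, \emph{Multi-dimensional Weyl
    modules and symmetric functions}, Comm. Math. Phys. \textbf{251}
  (2004).

\bibitem{Hai98} M.~Haiman, \emph{$t,q$-Catalan numbers and the Hilbert
    scheme}, Discrete Math. \textbf{193} (1998).

\bibitem{Hai01} M.~Haiman, \emph{Hilbert schemes, polygraphs and the
    Macdonald positivity conjecture}, J. Amer. Math. Soc. \textbf{14}
  (2001).

\bibitem{Hai02} M.~Haiman, \emph{Vanishing theorems and character
    formulas for the Hilbert scheme of points in the plane}, Invent.
  Math. \textbf{149} (2002).

\bibitem{HL} D.~Halpern-Leistner, \emph{The derived category of a GIT
    quotient}, J. Amer. Math. Soc. \textbf{28} (2015).

\bibitem{Kal} D.~Kaledin, \emph{Symplectic singularities from the
    Poisson point of view}, J. Reine Angew. Math. \textbf{600} (2006).

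\bibitem{Nak94} H.~Nakajima, \emph{Instantons on ALE spaces, quiver
    varieties, and Kac--Moody algebras}, Duke Math. J. \textbf{76}
  (1994).

\bibitem{Nak99} H.~Nakajima, \emph{Lectures on Hilbert Schemes of Points
    on Surfaces}, American Mathematical Society, 1999.

\bibitem{Sally77} J.~D. Sally, \emph{On the associated graded ring of a
    local Cohen--Macaulay ring}, J. Math. Kyoto Univ. \textbf{17}
  (1977).

\bibitem{Sally80} J.~D. Sally, \emph{Tangent cones at Gorenstein
    singularities}, Compositio Math. \textbf{40} (1980).

\bibitem{Song} L.~Song, \emph{On the universal family of Hilbert schemes
    of points on a surface}, arXiv:1407.5490.

\bibitem{Tel} C.~Teleman, \emph{The quantization conjecture revisited},
  Ann. of Math. \textbf{152} (2000).

\bibitem{VV} M.~Varagnolo and E.~Vasserot, \emph{On the $K$-theory of
    the cyclic quiver variety}, Internat. Math. Res. Notices (1999).

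\end{thebibliography}

\end{document}
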